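\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\Sp{{\rm Sp}}
\def\ch{{\rm ch}}

\title[Graphical groups and determinants]{Characters of graphical groups
and planar determinant hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Rossmann on how the number of irreducible characters
of degree $q^i$ of a graphical group over $\F_q$ depends on $q$. For $i\le 1$
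this number is always a polynomial. For each fixed $i\ge 2$ it is universal:
the number of $\F_q$-points of any scheme of finite type over $\Z$ can be read
off, for all $q$ at once, from the character count of a single graph. For
bipartite graphs the same transition occurs between $i=2$ and $i=3$. We then
show that, when $i$ is allowed to vary, planar bipartite graphs of valence at
most three are enough to generate all point counts. More precisely, the
hypersurfaces defined by their dimer partition functions satisfy the analog of
the theorem of Belkale and Brosnan on graph hypersurfaces. The main tool is an
identity, derived from the Desargues configuration, which expresses a crossing
as a linear combination of planar incidence diagrams.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A finite graph $\Gamma$ determines a family of nilpotent groups
$G_\Gamma(\F_q)$, the {\em graphical groups}, whose commutators record the
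edges of $\Gamma$. Rossmann and Voll \cite{RoVo} proved that the number of
conjugacy classes of $G_\Gamma(\F_q)$ is a polynomial in $q$, and Rossmann
\cite{Ro} gave an explicit polynomial for the number of classes of each size.
The dual enumeration concerns the numbers
$$ \ch(\Gamma,i;q)=\#\{\chi\in {\rm Irr}(G_\Gamma(\F_q)) \,|\, \chi(1)=q^i\}. $$
Question~1.10 of \cite{Ro} asks how these depend on $q$. Rossmann suspected
that they might be wild as $\Gamma$ and $i$ vary, by analogy with the theorem
of Belkale and Brosnan \cite{BeBro} on symmetric matrices with prescribed
zeros. In this paper we prove that they are as wild as point counts of
arbitrary schemes, and we find the exact degree at which this begins.

More precisely, $\ch(\Gamma,i;q)$ is a polynomial if $i\le1$, and also if
$i=2$ and $\Gamma$ is bipartite (Proposition~\ref{lowdeg}). In each remaining
degree, both for all graphs and for bipartite graphs, the point count of any
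scheme $X$ of finite type over $\Z$ can be written as
\begin{equation}\label{introeq}
\#X(\F_q)=\sum_j r_j(q)\,\ch(\Gamma_j,i;q),
\end{equation}
where the $r_j$ are rational functions with poles only at zero and at roots of
unity. It can also be recovered from the character count of one graph, by
extracting a block of digits in base $q$ (Theorem~\ref{fixeddeg}).

The numbers $\ch(\Gamma,i;q)$ count, up to a power of $q$, alternating matrices
of rank $2i$ supported on $\Gamma$ (see \cite{OBVo} and Lemma~\ref{charrank}).
They were known to be polynomials for paths and, for odd $q$, for complete
graphs (see \cite{Ro}, \S1.6). For bipartite graphs the problem becomes that of
counting rectangular matrices of given rank with prescribed zeros. Polynomial
families for this problem are studied in \cite{KLM}, \cite{LeMo}. Stembridge
\cite{Stem} found that the number of invertible matrices supported on the
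incidence matrix of the Fano plane is given by different polynomials for even
and odd $q$, so that polynomiality fails for the Heawood graph in degree $q^7$.

The graphs that we use in \eqref{introeq} are dense, and one may hope that
planar graphs behave better. The second half of the paper shows that they do
not. If $\Gamma$ is planar and bipartite, with $r$ vertices in each part, then
$\ch(\Gamma,r;q)$ is the number of points in the complement of the hypersurface
defined by the dimer partition function
\begin{equation}\label{dimer}
Z_\Gamma(y)=\sum_{\pi}\ \prod_{e\in\pi} y_e ,
\end{equation}
where $\pi$ runs over the perfect matchings of $\Gamma$. We prove that these
numbers generate all point counts, even if every vertex has valence at most
three (Theorem~\ref{planarthm}).

The argument in fixed degree, given in \S\ref{FixedSec}, follows the strategy
of \cite{BeBro}: one encodes arithmetic by incidences, as in the constructions
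of von Staudt and Mn\"ev \cite{Mnev}, and one discards degenerate solutions by
a Vandermonde argument. Both steps destroy planarity. In \S\ref{PlanarSec} we
remove the crossings by means of an exact count of the solutions, degenerate
ones included, of a Desargues configuration. In \S\ref{DetSec} we pass from
planar configurations to planar determinants, and in \S\ref{ConsSec} we draw
some arithmetic consequences.

\bigskip

We now fix notation. Graphs are finite and simple, and $q$ runs over all prime
powers, including the powers of $2$.

\begin{defn}\label{groupdef}
Let $\Gamma$ have vertices $1,\dots,n$ and edge set $E$. The graphical group
$G_\Gamma(\F_q)$ is the set $\F_q^n\times\F_q^E$ with the product
$$ (x,z)(x',z')=\big(x+x',\ (z_{jk}+z'_{jk}-x_kx'_j)_{jk\in E,\ j<k}\big). $$
\end{defn}

As in \cite{BeBro}, we use coefficients in the ring
$$ R=\Z[q,\ q^{-1},\ (q^j-1)^{-1} \ (j\ge1)], $$
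whose elements we regard as functions on the set of prime powers. The element
$q+1$ and the orders of the groups $\GL_d(\F_q)$, $\PGL_d(\F_q)$,
$\Sp_{2d}(\F_q)$ are units of $R$.

\begin{defn}\label{univdef}
A family of functions of $q$ is {\em universal} if the $R$-module it spans
contains the function $q\mapsto\#X(\F_q)$ for every scheme $X$ of finite type
over $\Z$.
\end{defn}

We write $[C]$ for the number that is $1$ if the condition $C$ holds and $0$
otherwise.

\section{Characters and rank loci}\label{RankSec}

\subsection{Alternating matrices}

For $y\in\F_q^E$, let $B_\Gamma(y)$ be the alternating $n\times n$ matrix whose
$(j,k)$ entry, for $j<k$, is $y_{jk}$ if $jk\in E$ and zero otherwise. Let
$N_i(\Gamma)$ be the number of $y$ for which $B_\Gamma(y)$ has rank $2i$. For
odd $q$, the following is a case of Theorem~B of \cite{OBVo}. We give a proof
that covers every characteristic.

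\begin{lem}\label{charrank}
Every irreducible character of $G_\Gamma(\F_q)$ has degree a power of $q$, and
$\ch(\Gamma,i;q)=q^{n-2i}N_i(\Gamma)$.
\end{lem}

\proof Write $G=G_\Gamma(\F_q)$ and fix a nontrivial additive character $\psi$
of $\F_q$. The characters of the central subgroup $\F_q^E$ are the maps
$\lambda_y(z)=\psi(y\cdot z)$. The value of $\lambda_y$ on the commutator of
$(x,z)$ and $(x',z')$ is $\psi(x^TB_\Gamma(y)x')$. By $\F_q$-linearity, the
radical of this pairing is $\ker B_\Gamma(y)$. Let $K\subset G$ be its
preimage, and let $2i$ be the rank of $B_\Gamma(y)$.

The group $K/\ker\lambda_y$ is the center of $G/\ker\lambda_y$. Thus
$\lambda_y$ has $q^{n-2i}$ extensions to a linear character of $K$, and each of
them lies under some irreducible character $\chi$ of $G$. An element
$g\notin K$ is conjugate to $gz$ for some central $z$ with $\lambda_y(z)\neq1$,
so $\chi(g)=0$. Hence $\chi$ is determined by the extension, and
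$\chi(1)^2=[G:K]=q^{2i}$. \endproof

Suppose that $\Gamma$ is bipartite, with parts $\cP$ and $\cL$. We let
$M_\Gamma(y)$ be the matrix with rows indexed by $\cL$ and columns indexed by
$\cP$, with entry $y_e$ at each edge $e$ and zero elsewhere. Then $N_i(\Gamma)$
is the number of $y$ for which $M_\Gamma(y)$ has rank $i$. In particular, if
both parts have $r$ elements, then
\begin{equation}\label{topdeg}
\ch(\Gamma,r;q)=\#\{y\in\F_q^E\,|\,\det M_\Gamma(y)\neq0\}.
\end{equation}

\subsection{Vector assignments}\label{settings}

Fix $i\ge1$ and a symplectic space $(V,\omega)$ of dimension $2i$ over $\F_q$.
We divide the vertices of $\Gamma$ into two {\em types} $\cP$ and $\cL$, and we
treat two settings in parallel.
\begin{itemize}
\item In the {\em general setting} the division is arbitrary. We put
$V_\cP=V_\cL=V$, $d=2i$, and $g(q)=\#\Sp_{2i}(\F_q)$.
\item In the {\em bipartite setting} the division is a bipartition of $\Gamma$.
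We let $V_\cP$ and $V_\cL$ be complementary Lagrangian subspaces, and we put
$d=i$ and $g(q)=\#\GL_i(\F_q)$.
\end{itemize}
In both settings $\omega$ is a perfect pairing between the $d$-dimensional
spaces $V_\cP$ and $V_\cL$. An {\em assignment} for $\Gamma$ is a choice of a
vector $v_a\in V_t$ for each vertex $a$ of type $t$, such that
$\omega(v_a,v_b)=0$ whenever $a$ and $b$ are not adjacent.

\begin{lem}\label{gram}
In either setting, the number of assignments whose vectors span $V$ is
$g(q)N_i(\Gamma)$.
\end{lem}

\proof A spanning assignment has a Gram matrix $B$ of rank $2i$ supported on
$\Gamma$. In the general setting, the spanning assignments with a given Gram
matrix $B$ correspond to the isometries from $\F_q^n/\ker B$ onto $V$, and
there are $\#\Sp_{2i}(\F_q)$ of these. In the bipartite setting they correspond
to the factorizations of a matrix of rank $i$ through $\F_q^i$, and there are
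$\#\GL_i(\F_q)$ of these. \endproof

\subsection{The polynomial range}

When $d=2$, orthogonality only expresses the coincidence of two points of a
projective line. This makes the count elementary.

\begin{prop}\label{lowdeg}
For every graph $\Gamma$ one has $\ch(\Gamma,0;q)=q^n$ and
\begin{equation}\label{degone}
\ch(\Gamma,1;q)=q^{n-2}\sum_{U\neq\emptyset}(q-1)^{|U|-1}\,
\frac{(q+1)^{k(U)-1}-1}{q}.
\end{equation}
Here $U$ runs over sets of vertices, and $k(U)$ is the number of connected
components of the complement of the graph induced on $U$. If $\Gamma$ is
bipartite, then $\ch(\Gamma,2;q)$ is also a polynomial in $q$.
\end{prop}

\proof The first formula follows from $N_0(\Gamma)=1$. For $i=1$ we use the
general setting. An assignment that is nonzero exactly on $U$ consists of $|U|$
nonzero scalars and a map $U\to\P^1(\F_q)$ that is constant on each of the
$k(U)$ components. It spans $V$ if this map takes at least two values. For
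$U\ne\emptyset$ there are thus $(q-1)^{|U|}((q+1)^{k(U)}-(q+1))$ spanning
assignments, and division by $g(q)=q(q^2-1)$ gives \eqref{degone}.

For $i=2$ we use the bipartite setting, and we identify $\P(V_\cL)$ with
$\P(V_\cP)=\P^1$ by orthogonality. We must count the maps $U\to\P^1(\F_q)$ that
agree on non-adjacent vertices of opposite types and take at least two values
on each type. These conditions only involve the partition of $U$ into fibers,
and a partition with $k$ blocks comes from $(q+1)q\cdots(q-k+2)$ maps. So
$g(q)N_2(\Gamma)$ is a polynomial. Its value is divisible by $g(q)$ for
infinitely many $q$, so it is divisible by $g$ as a polynomial. \endproof

\begin{ex}{\rm
For the path on three vertices, the sets with $k(U)=2$ are the two edges and
the whole vertex set, and all other sets have $k(U)=1$. The sum in
\eqref{degone} is $2(q-1)+(q-1)^2=q^2-1$. This agrees with the fact that
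$B_\Gamma(y)$ has rank two for every $y\neq0$.}
\end{ex}

\section{Universality in a fixed degree}\label{FixedSec}

The cases not covered by Proposition~\ref{lowdeg} are exactly those with
$d\ge3$. In these cases $\P(V_\cP)$ contains a projective plane, and we can use
it to do arithmetic.

\subsection{Incidence problems}

\begin{defn}\label{problem}
An {\em incidence problem} consists of disjoint finite sets $\cP$ and $\cL$, a
set of {\em incidences} $I\subset\cP\times\cL$, and a family $\cS$ of nonempty
sets, each contained in $\cP$ or in $\cL$. A {\em solution in dimension $d$} is
a choice of vectors $v_p\in\F_q^d$ for $p\in\cP$ and of linear forms $v_l$ on
$\F_q^d$ for $l\in\cL$, such that
\begin{itemize}
\item $v_l(v_p)=0$ for all $(p,l)\in I$;
\item the family $(v_a)_{a\in S}$ is linearly independent for all $S\in\cS$.
\end{itemize}
\end{defn}

The next lemma is the construction of von Staudt. We give the details because
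we need an exact count over every finite field.

\begin{lem}\label{staudt}
Let $X$ be a scheme of finite type over $\Z$ and let $d\ge3$. There are an
incidence problem and a polynomial $u$, invertible in $R$, such that for every
$q$ the number of solutions in dimension $d$ is $u(q)\,\#X(\F_q)$. For $d=3$
one can take $\cS$ to consist of all singletons, some pairs, and some triples
in $\cP$.
\end{lem}

\proof Partition $X$ into finitely many locally closed affine subschemes and
replace it by their disjoint union. This does not change the point counts. We
may then assume that $X$ is given by equations
$f_j(x_1,\dots,x_s)=f'_j(x_1,\dots,x_s)$, where both sides have nonnegative
integer coefficients.

Let first $d=3$. We put all singletons in $\cS$, so that up to scalars a
solution is a family of points and lines of $\P^2$. We start with four points,
any three of which are required to be independent. There are $\#\PGL_3(\F_q)$
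choices, and each determines coordinates in which the four points are
$$ O=(0:0:1),\quad U=(1:1:1),\quad E_1=(1:0:0),\quad E_2=(0:1:0). $$
We write $(x,y)$ for $(x:y:1)$. To construct the line through two points, we
add a new element to $\cL$, declare it incident to both points, and put the
pair of points in $\cS$. The intersection of two lines is constructed dually.
If the two given objects are distinct in every solution, such a step multiplies
the number of solutions by $q-1$.

Construct the line $\Delta=OU$ and the point $E_3=\Delta\cap E_1E_2$. A scalar
$x$ will be represented by the point $(x,x)$ of $\Delta$, so that $O$ and $U$
represent $0$ and $1$. For each variable $x_k$, add a point incident to
$\Delta$ and independent of $E_1,E_2$. Joining an affine point to $E_1$ or to
$E_2$ gives the horizontal or the vertical line through it. We can therefore
construct $(x,y)$ from $(x,x)$ and $(y,y)$, and $(y,y)$ from $(x,y)$. The
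vertical line through $(y,y)$ meets
\begin{itemize}
\item the line through $(0,x)$ and $E_3$ at the point $(y,x+y)$;
\item the line through $O$ and $(1,x)$ at the point $(y,xy)$.
\end{itemize}
In each of these steps the two objects being joined or intersected are
distinct, for all values of $x$ and $y$ in any field. We construct in this way
the points representing $f_j$ and $f'_j$, and we require the first to lie on
the vertical line through the second. The number of solutions is then
$(q-1)^{|\cP|+|\cL|}\,\#\PGL_3(\F_q)\,\#X(\F_q)$.

For $d>3$, add $d-3$ vectors $w_j$, incident to all the old lines, and $d-3$
linear forms $\eta_j$, incident to all the old points. Put the sets
$\{\eta_1,\dots,\eta_{d-3}\}$ and $\{O,E_1,E_2,w_1,\dots,w_{d-3}\}$ in $\cS$. A
solution now consists of independent forms $\eta_j$, a basis $(w_j)$ of a
complement of their common kernel $K$, and a solution of the old problem in the
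three-dimensional space $K$. The number of choices of the $\eta_j$ and $w_j$ is
$$ q^{3(d-3)}\,\#\GL_{d-3}(\F_q)\prod_{j=0}^{d-4}(q^d-q^j), $$
which is a unit of $R$. \endproof

\subsection{From incidence problems to graphs}

A graph can impose orthogonality, but it cannot impose linear independence. We
detect independence by adding many vertices with the same neighbors.

\begin{thm}\label{fixeddeg}
Fix $i\ge2$, and let $g(q)=\#\Sp_{2i}(\F_q)$.
\begin{enumerate}
\item The family of functions $\ch(\Gamma,i;q)$, with $\Gamma$ ranging over all
graphs, is universal.
\item For every scheme $X$ of finite type over $\Z$ there are a graph $\Gamma$,
integers $a$ and $b>0$, and a polynomial $u$ invertible in $R$ such that, for
every $q$, the number $u(q)\,\#X(\F_q)$ is the remainder modulo $q^b$ of the
integer nearest to $q^{-a}g(q)\,\ch(\Gamma,i;q)$.
\end{enumerate}
If $i\ge3$, both statements also hold for bipartite graphs, with
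$g(q)=\#\GL_i(\F_q)$.
\end{thm}

\proof We work in the relevant setting of \S\ref{settings}, so that $d\ge3$,
and we take the problem $(\cP,\cL,I,\cS)$ of Lemma~\ref{staudt}. We view its
solutions as families of vectors in $V_\cP$ and $V_\cL$. A {\em test} is a pair
$(t,S)$, where either $S\in\cS$ and $t$ is the type opposite to that of $S$, or
$S=\emptyset$ and $t$ is one of the two types. List the tests as $(t_j,S_j)$,
$0\le j<T$.

For $m=(m_j)\in\Z_{\ge0}^T$, we define a graph $\Gamma_m$. Its vertices are the
elements of $\cP\cup\cL$, together with $m_j$ new vertices of type $t_j$ for
each $j$. Two distinct vertices are adjacent, except in the following cases:
\begin{itemize}
\item they form an incidence in $I$;
\item one is a new vertex for the $j$-th test and the other belongs to $S_j$;
\item we are in the bipartite setting and they have the same type.
\end{itemize}

Let $\Lambda$ be the lattice of subspaces $W\subset V$ with
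$W=(W\cap V_\cP)+(W\cap V_\cL)$, and let $\mu$ be its M\"obius function. This is
the lattice of all subspaces of $V$ in the general setting, and a product of two
subspace lattices in the bipartite setting. The span of any assignment belongs
to $\Lambda$. Let $v$ run over the choices of vectors for $\cP\cup\cL$ that
satisfy the incidences, and put
$$ e_j(v,W)=\dim\{w\in W\cap V_{t_j}\,|\,\omega(w,v_a)=0
\text{ for all } a\in S_j\}. $$
Lemma~\ref{gram} and M\"obius inversion give
\begin{equation}\label{expansion}
g(q)N_i(\Gamma_m)=\sum_{W\in\Lambda}\mu(W,V)\sum_{v\subset W}
\prod_j q^{m_je_j(v,W)}=\sum_{e\in\{0,\dots,d\}^T}n_e(q)\,q^{m\cdot e},
\end{equation}
where the integers $n_e(q)$ do not depend on $m$.

Consider the exponent $e^*$ given by $e^*_j=d-|S_j|$. If $e(v,W)=e^*$, the two
tests with $S=\emptyset$ force $W=V$. The other tests then say that the
families $(v_a)_{a\in S}$, for $S\in\cS$, are independent. The converse is
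clear, so
$$ n_{e^*}(q)=u(q)\,\#X(\F_q). $$
As $m$ ranges over $\{0,\dots,d\}^T$, the matrix $(q^{m\cdot e})$ is a tensor
power of the Vandermonde matrix of $1,q,\dots,q^d$. It is invertible over $R$.
Together with Lemma~\ref{charrank}, this proves (1).

The M\"obius function of a subspace lattice takes the values
$(-1)^kq^{\binom k2}$. Hence there is an integer $C\ge0$ such that
$\sum_e|n_e(q)|\le q^C$ for all $q$. Take $b=C+2$ and $m_j=b(d+1)^j$. The
exponents $m\cdot e$ are then distinct multiples of $b$. Divide
\eqref{expansion} by $q^{m\cdot e^*}$. The terms with a smaller exponent
contribute at most $q^{C-b}\le1/4$ in absolute value, and the terms with a
larger exponent contribute a multiple of $q^b$. Since $0\le n_{e^*}(q)<q^b$, we
obtain (2) with $\Gamma=\Gamma_m$ and $a=m\cdot e^*+n-2i$, where $n$ is the
number of vertices of $\Gamma_m$. \endproof

\section{Planar diagrams and the Desargues configuration}\label{PlanarSec}

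For a bipartite graph $H$ with parts $\cP$ and $\cL$, let $J(H)$ be the number
of ways to send $\cP$ to points and $\cL$ to lines of $\P^2(\F_q)$ so that
adjacent vertices have incident images. No injectivity is required. The aim of
this section is to show that the functions $J(H)$ with $H$ planar form a
universal family.

We do so by writing a crossing as a linear combination of planar diagrams. The
existence of such expressions is a basic issue in the theory of quantum
automorphism groups of graphs (see \cite{MaRo}). Lemma~\ref{inccross} below is a
diagrammatic form of an argument used there for graphs of girth at least five
\cite{Schmidt}. We do not need any results from that theory.

\subsection{Planar functions}

\begin{defn}\label{diagram}
A {\em diagram} is a finite multigraph whose vertices are of type {\em point} or
{\em line}, with a list of distinct {\em external} vertices. Each edge between
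vertices of the same type is labeled $=$ or $\neq$, and each edge between
vertices of different types is labeled $\in$ or $\notin$. Given points and lines
of $\P^2(\F_q)$ at the external vertices, the {\em value} of the diagram is the
number of ways to extend this choice to all vertices so that the relations on
the edges hold.

A diagram is {\em planar} if it can be drawn in a disk without crossings, with
the external vertices on the boundary in the given cyclic order. A {\em planar
function} is an $R$-linear combination of values of planar diagrams.
\end{defn}

The diagrams and the coefficients are understood to be the same for all $q$.
Planar functions can be substituted into one another. Namely, suppose that a
planar drawing contains some boxes, that is, disks with disjoint interiors which
meet the rest of the drawing only at vertices on their boundaries. Label each
box by a planar function of these vertices. If we multiply all labels and sum
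over the internal vertices, we obtain a planar function, as one sees by
expanding the boxes.

The function we want to construct is the {\em crossing}
$$ \kappa(p,l,p',l')=[p=p']\,[l=l'], $$
where $p,p'$ are points and $l,l'$ are lines. We write it as
$\kappa=\kappa_\in+\kappa_{\notin}$, with $\kappa_\in=\kappa\cdot[p\in l]$ and
$\kappa_{\notin}=\kappa\cdot[p\notin l]$.

\begin{lem}\label{inccross}
The function $\kappa_\in$ is planar.
\end{lem}

\proof Let $C=[p\in l][p'\in l][p'\in l'][p\in l']$, the value of a square. If
$C=1$, then $p=p'$ or $l=l'$. Therefore
$$ \kappa_\in=C\cdot[p=p']+C\cdot[l=l']-C, $$
and each term is a square with at most one diagonal. \endproof

We call three points collinear if some line contains them, whether or not they
are distinct.

\begin{lem}\label{collar}
Let $\varphi$ be a planar function, and let $x,y,z$ be three cyclically
consecutive arguments, all of them points. Then the products of $\varphi$ with
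$[x,y,z\text{ collinear}]$ and with $[x,y,z\text{ not collinear}]$ are planar.
\end{lem}

\proof Make the vertex $y$ of $\varphi$ internal and rename it $y_0$. Outside
the box $\varphi$, attach a box $\kappa_\in(y,l,y_0,l')$ with a new external
vertex $y$. Join $l$ to $x$ and $l'$ to $z$ by incidence edges, and add the
edges $x\neq y$ and $y\neq z$ along the boundary. This gives the planar function
$$ \varphi\cdot[x\ne y]\,[y\neq z]\,[x,y,z\text{ collinear}]. $$
Subtracting it from $\varphi\cdot[x\neq y][y\neq z]$ gives the second product in
the statement. Subtracting that from $\varphi$ gives the first. \endproof

\subsection{Hexagons}

We now consider six points, in the cyclic order
$$ (A_1,P_3,A_2,P_1,A_3,P_2). $$
Throughout this subsection, $\{i,j,k\}=\{1,2,3\}$. We say that the hexagon is
{\em admissible} if the three triples $A_i,P_k,A_j$ are collinear and the three
triples $P_i,A_k,P_j$ are not.

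\begin{lem}\label{dichotomy}
A hexagon is admissible if and only if it is of one of the following kinds.
\begin{itemize}
\item A {\em triangle}: the $A_i$ are not collinear, and each $P_k$ is a point of
the line $A_iA_j$ other than $A_i$ and $A_j$.
\item A {\em star}: the $A_i$ are all equal to one point $A$, and the $P_k$ are
different from $A$ and lie on three distinct lines through $A$.
\end{itemize}
In both cases the $P_k$ are distinct.
\end{lem}

\proof Both kinds are clearly admissible. In an admissible hexagon
$P_k\neq A_i,A_j$, so these three points lie on a unique line $l_k$. The lines
$l_i$ and $l_j$ are distinct, and they meet at $A_k$. If $A_i=A_j$, this point
lies on both, so it equals $A_k$ and we have a star. If the $A_i$ are distinct,
they are not collinear, because the $l_k$ are distinct. \endproof

Let $h$ be the indicator function of admissible hexagons, $s$ that of stars, and
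$c$ that of admissible hexagons in which $P_1,P_2,P_3$ are collinear. By
Lemma~\ref{collar}, multiplication by $h$ preserves planar functions. Thus $s$
is planar, since $[A_1=A_2=A_3]$ is. So is $c$, which is $h$ times the value of
the diagram with one internal line incident to the three $P_k$.

These two diagrams cannot be superimposed without crossings. To obtain the
product $sc$, we glue three copies of $c$ around an internal point $D$, and we
set
\begin{equation}\label{fdef}
f=h\cdot\sum_{D,Q_1,Q_2,Q_3}\ \prod_{(i,j,k)} c(A_i,P_k,A_j,Q_j,D,Q_i).
\end{equation}
The product is over the three cyclic permutations of $(1,2,3)$. This is a planar
function. Indeed, one draws a triangle with corners $A_1,A_2,A_3$ and with $P_k$
in the middle of the side $A_iA_j$, joins its center $D$ to each corner $A_i$ by
a segment with midpoint $Q_i$, and uses the three regions as boxes.

The construction \eqref{fdef} is modeled on the proof of Desargues' theorem in
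which Menelaus' theorem is applied to the faces of a tetrahedron (see
\cite{RiGe}, \cite{FoPy}). What matters for us is the contribution of the
degenerate solutions.

\begin{prop}\label{desargues}
Let $\theta=q^3-7q^2+17q-14$. Over every finite field one has
\begin{equation}\label{keyid}
f=(q-1)^3\,c+\theta\,s+sc .
\end{equation}
In particular, $sc$ is a planar function.
\end{prop}

\proof Both sides vanish on hexagons that are not admissible. We show that on
admissible hexagons $f$ takes the following values.

\begin{center}
\begin{tabular}{|c||c|c|}
\hline
 & $P_1,P_2,P_3$ not collinear & $P_1,P_2,P_3$ collinear \\
\hline\hline
triangle & $0$ & $(q-1)^3$ \\
\hline
star & $\theta$ & $(q-1)^3+\theta+1$ \\
\hline
\end{tabular}
\end{center}

Suppose first that the outer hexagon is a triangle. Since $A_i\neq A_j$, the
three inner hexagons must be triangles as well. This means that $D$ lies on none
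of the lines $A_iA_j$, which leaves $(q-1)^2$ choices, and that $Q_i$ is a point
of $DA_i$ other than $D$ and $A_i$. Choose vectors $a_i$ and $\delta$
representing $A_i$ and $D$. Then $Q_i$ is represented by $\delta+t_ia_i$, with
$t_i\in\F_q^*$. The line $Q_iQ_j$ meets $A_iA_j$ at the point represented by
$t_ia_i-t_ja_j$, and the remaining condition is that this point be $P_k$. The
three vectors $t_ia_i-t_ja_j$, taken cyclically, add up to zero. So there is no
solution unless the $P_k$ are collinear. If they lie on the line $\xi=0$, then
$\xi(a_i)\neq0$ for all $i$, and the condition reads
$t_1\xi(a_1)=t_2\xi(a_2)=t_3\xi(a_3)$. It has $q-1$ solutions. This gives the
first row.

Suppose now that the outer hexagon is a star with center $A$. The inner hexagons
must be stars, so $D=A$. We have to count the triples $(Q_1,Q_2,Q_3)$ such that,
for each $k$, the points $P_k,Q_i,Q_j$ are distinct and lie on a line $m_k$ not
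containing $A$. If two of the $m_k$ coincide, that line contains all the $Q_i$.
Hence the $m_k$ are either pairwise distinct or all equal.

If the $m_k$ are distinct, then $Q_k=m_i\cap m_j$. These solutions correspond to
the non-concurrent triples of lines in which $m_k$ contains $P_k$ and avoids
$A,P_i,P_j$. The concurrent triples with the same property correspond, through
their common point, to the points of $\P^2$ that lie on no line joining two of
$A,P_1,P_2,P_3$. There are two cases.
\begin{itemize}
\item If the $P_k$ are not collinear, the four points $A,P_1,P_2,P_3$ are in
general position. There are $q-2$ choices for each $m_k$, and $(q-2)(q-3)$ points
off the six joining lines. The number of solutions is
$(q-2)^3-(q-2)(q-3)=\theta$.
\item If the $P_k$ are collinear, there are $q-1$ choices for each $m_k$, and
$q^2-1-3(q-1)=(q-1)(q-2)$ points off the four joining lines. The number of
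solutions is $(q-1)^3-(q-1)(q-2)$.
\end{itemize}

The $m_k$ can all be equal only if the $P_k$ lie on a line $m$, which then does
not contain $A$. In this case the $Q_i$ are distinct points of $m$ with
$Q_i\neq P_j,P_k$. Each $Q_i$ is either $P_i$ or one of the $q-2$ points of $m$
other than $P_1,P_2,P_3$. The number of such triples is
$$ 1+3(q-2)+3(q-2)(q-3)+(q-2)(q-3)(q-4)=q^3-6q^2+14q-11 . $$
The value of $f$ on a star with collinear $P_k$ is therefore
$$ (q-1)^3-(q^2-3q+2)+(q^3-6q^2+14q-11)=(q-1)^3+\theta+1, $$
which completes the second row. \endproof

\begin{rem}{\rm
When the $P_k$ become collinear, $f$ jumps by $(q-1)^3$ on triangles and by
$(q-1)^3+1$ on stars. The two jumps differ only in the constant term, so the
term $sc$ in \eqref{keyid} would not be detected by a count of dimensions.}
\end{rem}

\subsection{Removing crossings}

\begin{thm}\label{crossing}
The crossing $\kappa$ is a planar function.
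\end{thm}

\proof By Lemma~\ref{inccross}, it is enough to treat $\kappa_{\notin}$. The
function $sc$ is equal to $1$ exactly when the $A_i$ coincide and the $P_k$ are
distinct points of a line that does not contain $A_1$. Join $P_1$ and $P_2$ to a
new external line $l$, enclosing $A_3$, and sum over $P_1,A_3,P_2$. We get
$$ \sum_{P_1,A_3,P_2}(sc)(p,P,p',P_1,A_3,P_2)\,[P_1\in l][P_2\in l]
=q(q-1)\,Y(p,P,p',l), $$
where $Y(p,P,p',l)=[p=p'][P\in l][p\notin l]$. So $Y$ is planar.

Now place two copies of $Y$ side by side, sharing a point $p''$ between them and
the line $l$ below them. Join their upper vertices $P$ and $P'$ to each other by
an edge $\neq$, and to a new external line $l'$ by incidence edges. This gives
$$ \sum_{p'',P,P'}Y(p,P,p'',l)\,Y(p'',P',p',l)\,[P\neq P'][P\in l'][P'\in l']
=q(q+1)\,\kappa_{\notin}(p,l,p',l'). $$
Since $q(q+1)$ is a unit of $R$, the function $\kappa_{\notin}$ is planar.
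\endproof

\begin{cor}\label{planarJ}
The family of functions $J(H)$, with $H$ ranging over planar bipartite graphs, is
universal.
\end{cor}

\proof Consider a diagram without external vertices. We can eliminate its edges
$\neq$ and $\notin$ by the identities $[x\neq y]=1-[x=y]$ and
$[p\notin l]=1-[p\in l]$. We can then contract the edges $=$, discarding loops
and repeated edges. This writes the value of the diagram as an integer
combination of functions $J(H)$, and all the graphs $H$ are planar if the
diagram is.

By Lemma~\ref{staudt} with $d=3$, the function $\#X(\F_q)$ is a unit of $R$ times
the value of a diagram. Indeed, the independence of a pair is expressed by an
edge $\neq$. The independence of three points $x,y,z$ is expressed by an edge
$x\ne y$ and an additional line $l$ with $x\in l$, $y\in l$, $z\notin l$. Hence
the functions $J(H)$, for arbitrary $H$, form a universal family.

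Given any $H$, draw a horizontal segment for each $p\in\cP$ and a vertical
segment for each $l\in\cL$, forming a grid. Replace the intersection of $p$ and
$l$ by a box $\kappa_\in$ if they are adjacent in $H$, and by a box $\kappa$
otherwise. Each remaining piece of a segment becomes an internal vertex. The
resulting function is $J(H)$. By Theorem~\ref{crossing}, it is an $R$-linear
combination of values of planar diagrams. \endproof

\section{Determinant hypersurfaces of planar graphs}\label{DetSec}

For a bipartite graph $H$, let $\rho_H(\alpha,\beta)$ be the probability that
$M_H(y)$ has a kernel of dimension $\alpha$ and a cokernel of dimension $\beta$,
when $y$ is uniformly distributed. It vanishes unless
$\alpha-\beta=|\cP|-|\cL|$. We first show that these numbers form a universal
family for planar $H$, and then reduce to the case $\alpha=\beta=0$.

\subsection{From incidences to ranks}

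\begin{lem}\label{JtoRank}
The family of functions $\rho_H(\alpha,\beta)$, with $H$ planar and bipartite and
$\alpha,\beta\ge0$, is universal.
\end{lem}

\proof Let $\hat J(H)$ be the number of ways to choose vectors $v_p\in\F_q^3$ and
linear forms $v_l$, possibly zero, with $v_l(v_p)=0$ along every edge. Sorting
these by the set $S$ of vertices at which they are nonzero gives
$\hat J(H)=\sum_S(q-1)^{|S|}J(H[S])$, where $H[S]$ is the induced subgraph. By
inclusion--exclusion, $J(H)$ is an $R$-linear combination of the $\hat J(H[S])$.

For a choice $v=(v_p)$, let $r_l(v)$ be the rank of the vectors adjacent to $l$.
There are $q^{3-r_l(v)}$ choices for $v_l$. On the other hand, $q^{-r_l(v)}$ is
the probability that $\sum_p y_{lp}v_p=0$, the sum being over the neighbors of
$l$. A choice $v$ that satisfies these equations for all $l$ is a triple of
vectors in the kernel of $M_H(y)$. Hence
$$ \hat J(H)=q^{3|\cL|}\sum_v\prod_l q^{-r_l(v)}
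=q^{3|\cL|}\,\E\big(q^{3\dim\ker M_H(y)}\big)
=q^{3|\cL|}\sum_{\alpha,\beta}q^{3\alpha}\rho_H(\alpha,\beta). $$
Induced subgraphs of planar graphs are planar, so the statement follows from
Corollary~\ref{planarJ}. \endproof

\subsection{Adding a column}

The usual way to reduce a rank condition to the nonvanishing of a determinant is
to border the matrix with generic rows and columns. This does not preserve
planarity, but we show that it can be simulated by planar graphs.

Let $\cD$ be the $R$-module spanned by the $\rho_H$ with $H$ planar, regarded as
functions of $\alpha$, $\beta$ and $q$. We think of $M_H(y)$ as a linear system,
with unknowns $\cP$ and equations $\cL$. We will use two simple observations.
\begin{itemize}
\item We may {\em mark} an edge $e$, meaning that $y_e$ is uniformly distributed
in $\F_q^*$. This replaces $\rho_H$ by $(q\rho_H-\rho_{H-e})/(q-1)$. Thus planar
graphs with marked edges also define elements of $\cD$.
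\item If an unknown has a nonzero coefficient in an equation, we may use that
equation to eliminate it. This changes neither $\alpha$ nor $\beta$.
\end{itemize}

Let $B$ and $B^-$ be the groups of upper and lower triangular matrices in
$\GL_2(\F_q)$, and let $K$ be the set of $\gamma\in\GL_2(\F_q)$ with
$\gamma_{22}=0$. We write $\nu$, $\nu^-$ and $\nu_K$ for the uniform probability
measures on these three sets.

\begin{lem}\label{halfcross}
With respect to convolution on $\GL_2(\F_q)$, one has
$$ \nu_K=\frac{q^2\,\nu*\nu^-*\nu-\nu}{q-1}-q\,\nu*\nu^- . $$
\end{lem}

\proof There are two double cosets of $B$, so a $B$-bi-invariant probability
measure is determined by the mass it gives to $B$. This mass is $1$ for $\nu$,
it is $1/q$ for $\nu*\nu^-*\nu$, and it is $1/(q+1)$ for the uniform measure
$\nu_0$ on $\GL_2(\F_q)$. Hence $(q^2-1)\nu_0=q^2\,\nu*\nu^-*\nu-\nu$. The
measure $\nu*\nu^-$ is uniform on the set $BB^-$, which is the complement of $K$
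and has density $q/(q+1)$. Hence $(q+1)\nu_0=\nu_K+q\,\nu*\nu^-$. \endproof

Appending a uniformly distributed column to a matrix changes $(\alpha,\beta)$ to
$(\alpha+1,\beta)$ with probability $q^{-\beta}$, and to $(\alpha,\beta-1)$
otherwise. Let $\Phi$ be the corresponding linear operator on finitely supported
functions of $(\alpha,\beta)$. Let $\Phi'$ be the operator corresponding to a
new row, obtained by exchanging the roles of $\alpha$ and $\beta$.

\begin{prop}\label{column}
The module $\cD$ is stable under $\Phi$ and $\Phi'$.
\end{prop}

\proof By transposition, it is enough to show that $\Phi\rho_H\in\cD$ for every
planar $H$.

Consider the two equations
$$ \lambda_1x'+\lambda_2x+\lambda_3z=0,\qquad \lambda_4z'+\lambda_5z=0, $$
in which all coefficients except $\lambda_3$ are marked. They say that
$(x',z')^T=\gamma\,(x,z)^T$, where $\gamma$ has distribution $\nu$. Their graph
can be drawn in a box, with $x,x',z',z$ on the boundary in this cyclic order.
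Exchanging the roles of $x$ and $z$ gives a box for $\nu^-$, and placing boxes in
series gives their convolutions. After the unknowns inside a box have been
eliminated, a linear system containing it depends on the box only through
$\gamma$. The distribution of $(\alpha,\beta)$ is therefore linear in the
distribution of $\gamma$. By Lemma~\ref{halfcross}, a planar system still defines
an element of $\cD$ if it contains independent boxes with distribution $\nu_K$.
Such a box imposes
\begin{equation}\label{Kbox}
z'=\gamma_{21}x,\qquad x'=\gamma_{12}z+\gamma_{11}x,\qquad
\gamma_{12}\gamma_{21}\neq0 .
\end{equation}
Thus it carries each of $x$ and $z$ to the opposite corner, up to a nonzero
scalar, except that a multiple of $x$ is added to $z$ on the way.

Now fix a plane drawing of $H$. Attach to each equation vertex a short new edge
with a free end. Draw a simple oriented path $\sigma$ through these free ends,
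which otherwise avoids the vertices and the new edges, and which crosses the
edges of $H$ transversally. Orient the edges of $H$ from unknowns to equations.
The crossings cut $\sigma$ and the edges of $H$ into pieces. We attach a new
unknown to each piece of $\sigma$, and we call the first of these $x_0$. On an
edge of $H$, the first piece carries the original unknown, each later piece
carries a new unknown, and the unknown on the last piece enters the equation in
place of the original one. Through the short edges, the unknowns on $\sigma$
enter the equations with uniformly distributed coefficients. Finally, we replace
each crossing by a box \eqref{Kbox}, reflected if necessary, with $x$ the
incoming piece of $\sigma$ and $z$ the incoming piece of the edge. Shrinking each
piece to a vertex, we obtain a planar system, hence an element of $\cD$.

We compute this element by elimination. By \eqref{Kbox}, each unknown on $\sigma$
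is a nonzero multiple of $x_0$. Each unknown on an edge of $H$ is then a nonzero
multiple of the original unknown, plus a multiple of $x_0$. What remains is the
matrix $M_H(y)$, with its entries rescaled by nonzero factors, together with one
more column for $x_0$. Fix the matrices in the boxes. The rescaled entries are
still independent and uniform. Given these entries, the new column is also
uniform, because each equation has its own short edge. So the element we have
constructed is $\Phi\rho_H$. \endproof

\subsection{Dimer hypersurfaces}

We recall Kasteleyn's theorem \cite{Kast}: if $\Gamma$ is planar and bipartite,
with parts of equal size, then there are signs $\epsilon_e=\pm1$ such that
$\det M_\Gamma((\epsilon_ey_e)_e)=\pm Z_\Gamma(y)$, with $Z_\Gamma$ as in
\eqref{dimer}.

\begin{thm}\label{planarthm}
Let $X$ be a scheme of finite type over $\Z$. There are planar bipartite graphs
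$\Gamma_1,\dots,\Gamma_N$ of valence at most three, with $k_j$ vertices in each
part of $\Gamma_j$, and elements $r_1,\dots,r_N\in R$, such that for every prime
power $q$
$$ \#X(\F_q)=\sum_{j=1}^N r_j(q)\,\ch(\Gamma_j,k_j;q)
=\sum_{j=1}^N r_j(q)\,\#\{y\in\F_q^{E(\Gamma_j)}\,|\,Z_{\Gamma_j}(y)\neq0\}. $$
\end{thm}

\proof Let $\cD_0$ be the $R$-module spanned by the functions $\rho_H(0,0)$, with
$H$ planar. We claim that $\rho_H(\alpha,\beta)\in\cD_0$ for every planar $H$. We
may assume that $\alpha-\beta=|\cP|-|\cL|$, and we argue by induction on
$\alpha$. By Proposition~\ref{column}, the function
$$ \big((\Phi')^\alpha\Phi^\beta\rho_H\big)(0,0) $$
belongs to $\cD_0$. It is the probability that $M_H(y)$ becomes invertible when
we append $\beta$ columns and then $\alpha$ rows, and it is an $R$-linear
combination of the $\rho_H(\alpha',\beta')$ with $\alpha'-\beta'=\alpha-\beta$. A
new column never lowers the dimension of the kernel, and a new row lowers it by
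at most one. So the terms with $\alpha'>\alpha$ do not occur. For
$\alpha'=\alpha$, each column must lower the dimension of the cokernel and each
row that of the kernel. The coefficient of $\rho_H(\alpha,\beta)$ is therefore
$$ \prod_{j=1}^\beta(1-q^{-j})\prod_{j=1}^\alpha(1-q^{-j}), $$
which is a unit of $R$. This proves the claim. By Lemma~\ref{JtoRank}, it follows
that $\#X(\F_q)\in\cD_0$.

Next we reduce the valence. A vertex of valence at least four can be split into
two vertices of the same type, one taking two consecutive edges and the other
taking the rest. We join these through a new vertex of the opposite type, by two
marked edges. The graph remains planar, and elimination shows that $\rho_H$ is
unchanged. We repeat this until all valences are at most three. Removing the
marks then only requires passing to subgraphs.

Finally, $\rho_H(0,0)$ is zero unless the two parts of $H$ have the same size
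$k$. In that case it is $q^{-|E(H)|}\ch(H,k;q)$, by \eqref{topdeg}. (The empty
graph can be replaced by a single edge, at the cost of a unit.) This gives the
first equality, and Kasteleyn's theorem gives the second. \endproof

\section{Arithmetic consequences}\label{ConsSec}

Stembridge's example leaves open the possibility that character counts are
polynomial on residue classes, or at least become polynomial once the splitting
of the prime in some number field is prescribed. Our results exclude this.

Call a function $F$ of $q$ {\em potentially polynomial} if there are a number
field $K$ and a polynomial that agrees with $F(p)$ for all but finitely many of
the primes $p$ that split completely in $K$. Taking $K$ cyclotomic, one sees that
a function which is polynomial on residue classes is potentially polynomial.

\begin{cor}\label{notpoly}
There is a graph $\Gamma$ for which $\ch(\Gamma,i;q)$ is not potentially
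polynomial in each of the following cases:
\begin{enumerate}
\item $i\ge2$ is prescribed;
\item $i\ge3$ is prescribed and $\Gamma$ is bipartite;
\item $\Gamma$ is planar and bipartite, of valence at most three, and $i$ is the
size of each of its parts.
\end{enumerate}
\end{cor}

\proof Let $X$ be the affine curve $y^2=x^3-x$, and write $\#X(\F_p)=p-a_p$. By
a classical theorem of Gauss, for $p\equiv1\pmod4$ one has $p=(a_p/2)^2+b^2$ for
some integer $b$. Express $\#X(\F_q)$ by Theorem~\ref{fixeddeg}(1) or
Theorem~\ref{planarthm}, and suppose that all the character counts that occur are
potentially polynomial. Let $K$ be a number field containing $\sqrt{-1}$ and the
finitely many fields involved.

On almost all primes that split completely in $K$, the integer $a_p$ is then a
rational function of $p$. Since $|a_p|\le2\sqrt p$, this function has a finite
limit at infinity, so $a_p$ is eventually constant on these primes. Hence only
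$O(\sqrt x)$ of them are smaller than $x$. This contradicts the Chebotarev
density theorem. \endproof

\begin{rem}{\rm
Suppose that the compactly supported $\ell$-adic cohomology of a variety over
$\Q$ becomes, over some number field, an iterated extension of Tate
representations. By the trace formula, its point count is then potentially
polynomial. Thus, for a graph as in Corollary~\ref{notpoly}(3), the complement of
the dimer hypersurface $Z_\Gamma=0$ is not mixed Tate over any number field.}
\end{rem}

The proof of Theorem~\ref{planarthm} is constructive, but it produces a linear
combination of many large graphs. It does not identify a small planar graph with
a non-polynomial count, and we do not know whether the single-graph statement of
Theorem~\ref{fixeddeg}(2) has a planar analog.

\begin{thebibliography}{99}

\bibitem{BeBro} P.~Belkale, P.~Brosnan, {\em Matroids, motives, and a conjecture
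of Kontsevich}, Duke Math. J. 116 (2003), 147--188.

\bibitem{FoPy} S.~Fomin, P.~Pylyavskyy, {\em Incidences and tilings},
arXiv:2305.07728.

\bibitem{Kast} P.W.~Kasteleyn, {\em Graph theory and crystal physics}, in ``Graph
Theory and Theoretical Physics'', Academic Press, 1967, 43--110.

\bibitem{KLM} A.J.~Klein, J.B.~Lewis, A.H.~Morales, {\em Counting matrices over
finite fields with support on skew Young diagrams and complements of Rothe
diagrams}, J. Algebraic Combin. 39 (2014), 429--456.

\bibitem{LeMo} J.B.~Lewis, A.H.~Morales, {\em Rook theory of the finite general
linear group}, Exp. Math. 29 (2020), 328--346.

\bibitem{MaRo} L.~Man\v{c}inska, D.E.~Roberson, {\em Quantum isomorphism is
equivalent to equality of homomorphism counts from planar graphs}, Proceedings
of FOCS 2020, 661--672.

\bibitem{Mnev} N.E.~Mn\"ev, {\em The universality theorems on the classification
problem of configuration varieties and convex polytopes varieties}, Lecture
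Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{OBVo} E.A.~O'Brien, C.~Voll, {\em Enumerating classes and characters of
$p$-groups}, Trans. Amer. Math. Soc. 367 (2015), 7775--7796.

\bibitem{RiGe} J.~Richter-Gebert, {\em Meditations on Ceva's theorem}, in ``The
Coxeter Legacy'', Amer. Math. Soc., 2006, 227--254.

\bibitem{Ro} T.~Rossmann, {\em Enumerating conjugacy classes of graphical groups
over finite fields}, Bull. Lond. Math. Soc. 54 (2022), 1923--1943;
arXiv:2107.05564.

\bibitem{RoVo} T.~Rossmann, C.~Voll, {\em Groups, graphs, and hypergraphs:
average sizes of kernels of generic matrices with support constraints}, Mem.
Amer. Math. Soc. 294 (2024), no.~1465.

\bibitem{Schmidt} S.~Schmidt, {\em On the quantum symmetry of distance-transitive
graphs}, Adv. Math. 368 (2020), 107150.

\bibitem{Stem} J.R.~Stembridge, {\em Counting points on varieties over finite
fields related to a conjecture of Kontsevich}, Ann. Comb. 2 (1998), 365--385.

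\end{thebibliography}

\end{document}
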